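# Multiple Light Scattering in Magnetic Fields of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the Boltzmann transport problem for light in a dilute medium of magneto-optical point scatterers without expanding in the magnetic field. The diffusion tensor is obtained in closed form for every field strength and scattering phase shift. This answers a question raised by van Tiggelen, Maynard and Nieuwenhuizen: the tensor does not saturate, but grows as $B^2$ with $D_\perp/D_\parallel\to2$. It also corrects their weak-field formula, whose leading low-frequency magnetoresistance turns out to be absent. For a slab of any thickness we prove two-sided bounds on the transmission without the diffusion approximation, and we show that a strong field polarizes the diffusely transmitted light completely. The dephasing of Coherent Backscattering and of the field correlation is found at all fields. The former is not monotonic and eventually decays as $B^{-2}$.

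## I. PHYSICAL CONTEXT

A magnetic field acts on multiply scattered light in two ways. It breaks reciprocity, and so suppresses Coherent Backscattering [2]. It also makes transport anisotropic, much as it does for heat conduction in polyatomic gases (the Beenakker-Senftleben effect).

Van Tiggelen, Maynard and Nieuwenhuizen [1] treated both effects microscopically for point scatterers. Their results are of second order in a parameter $\mu\propto B$, which measures the Faraday rotation per mean free path. Since the Beenakker-Senftleben effect saturates in strong fields, they asked whether the diffusion tensor of light does too.

Lacoste and van Tiggelen extended the theory to Mie spheres, in leading order of the field [3]. Strong Faraday rotation in the host medium has been studied by simulation [4] and by coupled diffusion equations [5], in both cases for Coherent Backscattering. For cold atoms, Sigwarth *et al.* gave the scattering matrix and the average Green's function at all fields, and explained a field-induced recovery of Coherent Backscattering that relies on a degenerate ground state [6]. For the related case of a Stark splitting, Skipetrov and Sokolov found no theory of the transport mean free paths in the literature, even for dilute media [7].

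The closest non-perturbative results come from astrophysics. Diffusion in magnetized plasmas is described by two independent normal modes, one of which has a mean free path growing as $B^2$ and dominates the emerging polarization [8]. That approximation requires nearly orthogonal modes that dephase quickly. For resonant scatterers the two modes can even coalesce [6], so we keep all four Stokes parameters. The matrix inversion we need is the one in the Unno-Rachkovsky solution for an absorbing atmosphere [9].

For slabs, the isotropic theory is classical [10], and finite polarized slabs without a field have recently been treated asymptotically [11]. For anisotropic media, extrapolation lengths have been derived within scalar diffusion theory [12]. We know of no bounds that hold for dichroic, non-reciprocal transport at every thickness.

Sections II and III define the model. Section IV contains the diffusion tensor and the slab. Sections V and VI treat dephasing. As in Ref. [1], we work to leading order in the density of scatterers, and "exact" means exact within this Boltzmann approximation.

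## II. SINGLE SCATTERING

We set $c_0=1$. The unit vector along the field is $\mathbf B$, and $\Phi_{ij}=i\epsilon_{ijk}B_k$. A star denotes the hermitean conjugate and a bar the complex conjugate.

Any lossless point dipole with axial symmetry has a $t$-matrix of the form

$$
\mathbf t=-\frac{6\pi}{\omega}\boldsymbol\tau,\qquad \boldsymbol\tau=(\mathbf X-i)^{-1},\qquad 
\mathbf X=x\mathbf I-\mu\boldsymbol\Phi+\zeta(\mathbf I-\mathbf{BB})+\varpi\mathbf{BB},\tag{1}
$$

with real coefficients. Here $x=\cot\alpha$, where $\alpha$ is the zero-field phase shift. Expanding Eq. (1) to order $\mu^2$, $\zeta$, $\varpi$ gives Eqs. (4)-(6) of Ref. [1]. We keep it unexpanded. The Optical Theorem reads

$$
\frac{\boldsymbol\tau-\boldsymbol\tau^*}{2i}=\boldsymbol\tau\boldsymbol\tau^*=\boldsymbol\tau^*\boldsymbol\tau=(1+\mathbf X^2)^{-1}.\tag{2}
$$

We call the case $\zeta=\varpi=0$ the *Faraday scatterer*. It is the case plotted in Ref. [1]. It also describes a $J=0\to1$ atom, for which $-x$ is the detuning and $\mu$ the Zeeman shift, both in half linewidths. We take $\mu\ge0$.

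Lengths are measured in units of $\omega^2/6\pi n$, with $n$ the number density. We write

$$
s=\sin\alpha,\qquad \ell=1+x^2=s^{-2},\qquad \ell_{\max}=1+\|\mathbf X\|^2,\qquad N=1+\mu^2 .
$$

Thus $\ell$ is the mean free path at zero field.

## III. THE AVERAGE GREEN'S FUNCTION

For a direction $\mathbf k$ let $\boldsymbol\Delta=\mathbf I-\mathbf{kk}$, $u=\mathbf k\cdot\mathbf B$ and $S=1-u^2$. With self-energy $n\mathbf t$, the Dyson Green's tensor at low density and $\omega r\gg1$ is

$$
\mathbf G(r\mathbf k)=-\frac{e^{i\omega r}}{4\pi r}\,e^{i\boldsymbol\tau_\perp r/2}\boldsymbol\Delta,\qquad \boldsymbol\tau_\perp=\boldsymbol\Delta\boldsymbol\tau\boldsymbol\Delta .\tag{3}
$$

We use the right-handed frame $(\mathbf e_1,\mathbf e_2,\mathbf k)$ in which $\mathbf B=u\mathbf k-\sqrt S\,\mathbf e_1$. Let $\tau_m$ be the eigenvalue of $\boldsymbol\tau$ belonging to $\Phi=m$. In terms of Pauli matrices on the transverse plane,

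$$
\begin{aligned}
\boldsymbol\tau_\perp&=\frac{\tau_++\tau_-}{2}+\frac S2\Big(\tau_0-\frac{\tau_++\tau_-}{2}\Big)(1+\sigma_3)-\frac{\tau_+-\tau_-}{2}\,u\sigma_2\\
&\equiv\rho_0+i\gamma_0+(\boldsymbol\rho+i\boldsymbol\gamma)\cdot\boldsymbol\sigma .
\end{aligned}\tag{4}
$$

The real quantities $\gamma_0$, $\boldsymbol\gamma$ and $\boldsymbol\rho$ describe extinction, dichroism and birefringence. By Eq. (2), $\gamma_0-|\boldsymbol\gamma|\ge1/\ell_{\max}$.

## IV. THE AVERAGE INTENSITY

Let $\langle\cdot\rangle$ denote the average over $\mathbf k$, and let the conjugate wave have scattering matrix $\boldsymbol\tau'$. By Eq. (3), one rung of the Ladder diagrams acts on a $3\times3$ matrix $\mathbf F$ as

$$
\mathcal Q\mathbf F=\frac32\Big\langle\int_0^\infty\! dr\,e^{-i\mathbf q\cdot\mathbf k r}\,e^{i\boldsymbol\tau_\perp r/2}\,\boldsymbol\Delta\boldsymbol\tau\mathbf F\boldsymbol\tau'^*\boldsymbol\Delta\,e^{-i\boldsymbol\tau_\perp'^* r/2}\Big\rangle .\tag{5}
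$$

In this section $\boldsymbol\tau'=\boldsymbol\tau$. The geometric series in $\mathcal Q$ is then obtained by integrating along rays, and iterating, the following transfer equation for the transverse hermitean coherence matrix $\mathbf W(\mathbf r,\mathbf k)$:

$$
\begin{gathered}
\mathbf k\cdot\nabla\mathbf W=-\mathcal C\mathbf W,\qquad 
\mathcal C\mathbf W=\mathcal K\mathbf W-\tfrac32\boldsymbol\Delta\boldsymbol\tau\langle\mathbf W\rangle\boldsymbol\tau^*\boldsymbol\Delta,\\
\mathcal K\mathbf W=-\tfrac i2(\boldsymbol\tau_\perp\mathbf W-\mathbf W\boldsymbol\tau_\perp^*).
\end{gathered}\tag{6}
$$

We use the scalar product $(\mathbf V,\mathbf W)=\frac12\langle\mathrm{Tr}\,\mathbf V^*\mathbf W\rangle$. The collision operator $\mathcal C$ is not self-adjoint, but it commutes with $\mathbf k\to-\mathbf k$. Appendix A shows that

$$
\mathcal C\boldsymbol\Delta=\mathcal C^\dagger\boldsymbol\Delta=0,\qquad(\mathbf W,\mathcal C\mathbf W)\ge0,\tag{7}
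$$

with equality only for constant multiples of $\boldsymbol\Delta$.

### A. Exact Diffusive Mode

Let $\mathbf Y(\mathbf k)$ solve $\mathcal K\mathbf Y=\boldsymbol\Delta$, that is

$$
\mathbf Y=\int_0^\infty dr\,e^{i\boldsymbol\tau_\perp r/2}\boldsymbol\Delta\, e^{-i\boldsymbol\tau_\perp^* r/2},\qquad 0\le\mathbf Y\le\ell_{\max}\boldsymbol\Delta .
$$

Since $\mathbf Y$ is even in $\mathbf k$, we have $\langle k_i\mathbf Y\rangle=0$. The gain term in Eq. (6) therefore drops out, and $\mathcal C(k_i\mathbf Y)=k_i\boldsymbol\Delta$. For any density $\phi(\mathbf r)$ with constant gradient,

$$
\mathbf W=\phi\,\boldsymbol\Delta-(\mathbf k\cdot\nabla\phi)\,\mathbf Y\tag{8}
$$

is thus an exact solution. Its current is $-\mathbf D\cdot\nabla\phi$, with

$$
\mathbf D=\langle\mathbf{kk}\,\Lambda\rangle,\qquad\Lambda=\tfrac12\mathrm{Tr}\,\mathbf Y.\tag{9}
$$

The same tensor gives the pole of the Ladder sum. Indeed, $\mathcal C$ is an invertible operator plus one of finite rank, so by Eq. (7) zero is an isolated simple eigenvalue. The bounded perturbation $i\mathbf q\cdot\mathbf k$ shifts it in second order to $q_iq_j(k_i\boldsymbol\Delta,\mathcal C^{-1}k_j\boldsymbol\Delta)=\mathbf q\cdot\mathbf D\cdot\mathbf q$. As in Ref. [1], the scalar transport velocity is left out of $\mathbf D$.

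Writing $\mathbf Y=\Lambda+\mathbf y\cdot\boldsymbol\sigma$ turns $\mathcal K\mathbf Y=\boldsymbol\Delta$ into

$$
\gamma_0\Lambda+\boldsymbol\gamma\cdot\mathbf y=1,\qquad\gamma_0\mathbf y+\boldsymbol\rho\times\mathbf y=-\Lambda\boldsymbol\gamma .\tag{10}
$$

This system has the Unno-Rachkovsky form [9]. Its solution is

$$
\mathbf y=-\Lambda\,\frac{\gamma_0^2\boldsymbol\gamma+(\boldsymbol\rho\cdot\boldsymbol\gamma)\boldsymbol\rho-\gamma_0\,\boldsymbol\rho\times\boldsymbol\gamma}{\gamma_0(\gamma_0^2+\boldsymbol\rho^2)},\qquad
\frac1\Lambda=\gamma_0-\frac{\boldsymbol\gamma^2}{\gamma_0}+\frac{|\boldsymbol\rho\times\boldsymbol\gamma|^2}{\gamma_0(\gamma_0^2+\boldsymbol\rho^2)} .\tag{11}
$$

Equations (4), (9) and (11) give the diffusion tensor for all $x,\mu,\zeta,\varpi$. The choice $\mu=0$ covers the dilute Stark problem of Ref. [7]. The tensor is symmetric at every field, so a photon Hall current [13] for point dipoles must be of higher order in the density.

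Whatever the birefringence, Eq. (11) implies

$$
\frac1{\gamma_0}\le\Lambda\le\frac{\gamma_0}{\gamma_0^2-\boldsymbol\gamma^2}.\tag{12}
$$

Hence rotation of the polarization affects diffusion only in the presence of dichroism.

This fixes the scope of the Beenakker-Senftleben analogy. A Faraday-active host adds a term proportional to $Bu$ to $\rho_2$ at fixed cross-sections, and the derivation is unchanged. Then $\Lambda$ saturates, at $\gamma_0/(\gamma_0^2-\gamma_2^2)$. A field inside the scatterers also changes the cross-sections, and the outcome is different.

### B. Boltzmann Diffusion Tensor

For Faraday scatterers let $p=\mu^2S/\ell$. Appendix B reduces Eq. (11) to

$$
\Lambda=\frac{EH}{R}=\frac{E}{2(1+p)}\Big[1-\frac{\mu^2u^2p^2}{R}\Big],\tag{13}
$$

where

$$
\begin{aligned}
E&=2(N+x^2)+(N-3x^2)p,\qquad H=2N-2x^2p+\tfrac12\ell p^2,\\
R&=N(2+p)^2-x^2p(4+3p)\\
&=(1+p)(4+4p+\ell p^2)+\mu^2u^2(2+p)^2>0 .
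\end{aligned}\tag{14}
$$

The roots of the quadratic $R(p)$ are $p_\pm=-2N/(N-x^2\pm x\sqrt{N+x^2})$. Partial fractions give

$$
\Lambda=\frac{\mu^2S}{2}+c_0+\sum_\pm\frac{c_\pm}{w_\pm^2-u^2},\qquad w_\pm^2=1-\frac{\ell p_\pm}{\mu^2},\qquad c_\pm=\frac{\ell}{\mu^2}\frac{EH}{dR/dp}\bigg|_{p_\pm}.
$$

The value $\Lambda=\ell+\mu^2$ at $u=1$ fixes $c_0=\ell+\mu^2-\sum c_\pm/(w_\pm^2-1)$. With $h_\pm=w_\pm^{-1}\,\mathrm{artanh}\,w_\pm^{-1}$, the angular average yields our main result:

$$
\boxed{\begin{aligned}
D_\parallel&=\frac{\mu^2}{15}+\frac{c_0}{3}+\sum_\pm c_\pm\,(w_\pm^2h_\pm-1),\\
D_\perp&=\frac{2\mu^2}{15}+\frac{c_0}{3}+\frac12\sum_\pm c_\pm\big[1+(1-w_\pm^2)h_\pm\big].
\end{aligned}}\tag{15}
$$

The degenerate cases $\mu=0$, $x=0$ and $N=3x^2$ follow by continuity.

**Resonance.** For $x=0$,

$$
\Lambda=1+\frac{\mu^2S}{2}+\frac{2\mu^2u^2}{2+\mu^2S}.\tag{16}
$$

Equation (15) then has a single pole term, with $w^2=1+2/\mu^2$, $c=2w^2$ and $c_0=-1$. Both diffusion constants increase monotonically with the field.

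On the cone $\mu S=2|u|$ the two normal modes coalesce, and the two-mode approximation gives $\Lambda=1/\gamma_0$. The exact value is larger by the factor $1+\mu^2u^2/N$, which tends to 2 in strong fields.

**Strong fields.** Let $\mu\to\infty$ at fixed $x$. Equation (13) gives $\Lambda/\mu^2\to S/2$ for $S>0$. Since $\Lambda\le\ell_{\max}=O(\mu^2)$, the limit can be taken under the average:

$$
D_\parallel\simeq\frac{\mu^2}{15},\qquad D_\perp\simeq\frac{2\mu^2}{15}.\tag{17}
$$

The diffusion tensor therefore does not saturate. Its anisotropy does, at $D_\perp/D_\parallel=2$ for every phase shift. As in a magnetized plasma [8], the current is carried by the polarization that barely couples to the dipole along $\mathbf B$.

**Weak fields.** By the last form of $R$, the bracket in Eq. (13) differs from 1 by at most $p^2/4$. Moreover $p=\mu^2s^2S$, and

$$
E/\ell=2(1+\mu^2s^2)+p\,(4s^2-3+\mu^2s^2).
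$$

It follows that

$$
\begin{aligned}
3D_\parallel/\ell&=1+\tfrac45\mu^2s^4+O(\mu^4s^4),\\
3D_\perp/\ell&=1+\mu^2s^2\big(\tfrac85s^2-1\big)+O(\mu^4s^4),
\end{aligned}\tag{18}
$$

uniformly in $\alpha$. The expansion parameter is thus $\mu s$ rather than $\mu$. At low frequencies Eq. (18) remains valid for $\mu\gg1$.

Equation (18) disagrees with Eq. (36) of Ref. [1]. In the notation used there,

$$
\eta_1=-\mu e^{2i\alpha},\quad \eta_2=\eta_3=\mu^2se^{3i\alpha},\quad \xi_1=\mu se^{i\alpha},\quad \xi_2=\xi_3=-\xi_1^2 .
$$

On substitution, their $3\mathbf D/\ell$ exceeds ours by $\mu^2\cos4\alpha\,(-\frac{12}5\mathbf I+\frac65\mathbf{BB})$.

The difference comes from one term, their $-3\,\mathrm{Re}\,\eta_1^2\,\mathbf I$. It arises from the square of the Faraday matrix, $(\boldsymbol\Delta\boldsymbol\Phi\boldsymbol\Delta)^2=u^2\boldsymbol\Delta$, and so should carry the weight $3\langle u^2\mathbf{kk}\rangle=(\mathbf I+2\mathbf{BB})/5$ instead of $\mathbf I$. With this replacement the two results agree for all $\alpha$.

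The low-frequency corrections $\Delta D_\perp/D=-\frac{12}5\mu^2$ and $\Delta D_\parallel/D=-\frac65\mu^2$ are therefore absent. There is a simple independent check. For $s\to0$ at fixed $\mu$, the field only rotates the polarization between collisions. The zero-field diffusive solution is unpolarized, so it remains a solution. The photonic magnetoresistance reported in Ref. [14] cannot be attributed to this term.

### C. Light Propagation in a Slab Geometry

Consider a slab $0<z<L$, with $\mathbf B$ in any direction and arbitrary $x,\mu,\zeta,\varpi$. Let $\nu=k_z$. Unpolarized isotropic light enters at $z=0$, so that $\mathbf W=\boldsymbol\Delta$ there for $\nu>0$. Nothing enters at $z=L$. This problem has a unique bounded solution, and $0\le\mathbf W\le\boldsymbol\Delta$ (Appendix A).

#### 1. All-Channel Transmission

Define the flux average

$$
[\mathbf F]=2\int_{\nu>0}\frac{d\mathbf k}{4\pi}\,\nu\,\mathrm{Tr}\,\mathbf F,\qquad[\boldsymbol\Delta]=1 .
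$$

With $\boldsymbol\Theta=\mathbf W(L,\mathbf k)$ for $\nu>0$, the transmission is $T=[\boldsymbol\Theta]$. We shall prove that, for every thickness and every field,

$$
\boxed{T=\frac{4D_{zz}}{L+2z_0(L)},\qquad \max(0,z_-)\le z_0(L)\le z_+\le\ell_{\max}.}\tag{19}
$$

The bounds do not depend on $L$:

$$
z_+=\frac{\big\langle|\nu|^3(2\Lambda^2-\Lambda/\gamma_0)\big\rangle}{D_{zz}},\qquad
z_-=2D_{zz}-\frac1{D_{zz}}\Big\langle\frac{|\nu|^3\Lambda^2|\boldsymbol\rho\times\boldsymbol\gamma|^2}{(\gamma_0^2+\boldsymbol\rho^2)^2}\Big\rangle .\tag{20}
$$

At zero field they reduce to the classical values $2\ell/3$ and $3\ell/4$ [10]. The usual extremum principles need a self-adjoint collision operator. We use an adjoint solution and the inequality (7) instead.

*An exact identity.* Let $\tilde{\mathbf Y}$ solve $\mathcal K^\dagger\tilde{\mathbf Y}=\boldsymbol\Delta$. It is given by Eq. (11) with $\boldsymbol\rho\to-\boldsymbol\rho$, and it satisfies $\mathcal C^\dagger(\nu\tilde{\mathbf Y})=\nu\boldsymbol\Delta$. Put $\mathbf U=|\nu|\mathbf Y$ and $\tilde{\mathbf U}=|\nu|\tilde{\mathbf Y}$. Equation (10) implies $\mathbf y^2=\tilde{\mathbf y}^2=\Lambda^2-\Lambda/\gamma_0$. Together with Eq. (11) this gives

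$$
[\mathbf U]=[\tilde{\mathbf U}]=2D_{zz}\equiv b,\qquad[\mathbf U^2]=[\tilde{\mathbf U}^2]=bz_+,\qquad[(\mathbf U-\tilde{\mathbf U})^2]=4b(b-z_-).\tag{21}
$$

By uniqueness, $\mathbf W(L-z,-\mathbf k)=\boldsymbol\Delta-\mathbf W(z,\mathbf k)$. The light reflected into the direction $-\mathbf k$ is therefore $\boldsymbol\Delta-\boldsymbol\Theta$.

The current $(\nu\boldsymbol\Delta,\mathbf W)=T/4$ is constant. The quantity $K(z)=(\nu\tilde{\mathbf Y},\nu\mathbf W)$, which generalizes the $K$-integral of radiative transfer [10], obeys

$$
K'=-(\nu\tilde{\mathbf Y},\mathcal C\mathbf W)=-T/4 .
$$

Its boundary values are $4K(0)=[\tilde{\mathbf U}(2\boldsymbol\Delta-\boldsymbol\Theta)]$ and $4K(L)=[\tilde{\mathbf U}\boldsymbol\Theta]$. Hence

$$
TL=2b-2[\tilde{\mathbf U}\boldsymbol\Theta].
$$

Since $\boldsymbol\Theta\ge0$ and $b>0$, this forces $T>0$. It is the formula in Eq. (19), with $z_0=[\tilde{\mathbf U}\boldsymbol\Theta]/T\ge0$.

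*A contraction.* The function

$$
\mathbf Z=(\tfrac12L-z)\boldsymbol\Delta+\nu\mathbf Y-(L+2z_0)(\mathbf W-\tfrac12\boldsymbol\Delta)
$$

solves Eq. (6) and is odd under $(z,\mathbf k)\to(L-z,-\mathbf k)$. By Eq. (7), $(\mathbf Z,\nu\mathbf Z)$ does not increase with $z$. Its values at the two faces are opposite, so it is non-negative at $z=0$.

At that face the incoming part of $\mathbf Z$ is $\mathbf U-z_0\boldsymbol\Delta$. The outgoing part is $\mathbf V-z_0\boldsymbol\Delta$, where $\mathbf V=(L+2z_0)\boldsymbol\Theta-\mathbf U$. Thus

$$
[(\mathbf V-z_0\boldsymbol\Delta)^2]\le[(\mathbf U-z_0\boldsymbol\Delta)^2].
$$

Because $[\mathbf V]=[\mathbf U]=b$, the same inequality holds with $z_0$ replaced by $b$. Its right side then equals $b(z_+-b)$, which we call $v$.

*The bounds.* The definition of $z_0$ reads $2bz_0=[\tilde{\mathbf U}(\mathbf U+\mathbf V)]$. Let $\delta$ denote subtraction of $b\boldsymbol\Delta$. Then

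$$
2b(z_0-b)=[\delta\tilde{\mathbf U}\,\delta\mathbf U]+[\delta\tilde{\mathbf U}\,\delta\mathbf V].
$$

By Eq. (21) the first term equals $v-2b(b-z_-)$, which is at most $v$. By the Schwarz inequality the second lies between $-v$ and $v$. Hence $z_-\le z_0\le z_+$. Finally, $\mathbf U\le\ell_{\max}\boldsymbol\Delta$ gives $z_+\le\ell_{\max}$. This proves Eq. (19).

In particular $LT\to4D_{zz}$ for thick slabs, so Eq. (15) is directly measurable.

For Faraday scatterers with $\mu|s|\ll1$ one has $\ell\gamma_0=1+O(\mu^2s^2)$ and $\ell|\boldsymbol\gamma|=O(\mu s)$. Equation (19) then gives

$$
\Big|\frac{T(B)}{T(0)}-1\Big|\le\frac{\ell}{6L+8\ell}+O(\mu^2s^2).\tag{22}
$$

However large the Faraday rotation, by itself it changes the conductance only through the skin layers.

#### 2. Stokes Parameters in Diffuse Transmission

Reference [1] found a weak linear polarization, of order $B^2$, in diffuse transmission. In strong fields the polarization becomes complete. For Faraday scatterers at fixed $x$ and large $\mu$, Appendix C proves that the fraction of the transmitted flux polarized in the plane of $\mathbf k$ and $\mathbf B$ satisfies

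$$
\frac{[\Theta_{11}\mathbf e_1\mathbf e_1]}{T}\le C\,\frac{\ln d}{d},\qquad d=\min(L,\sqrt\mu)\ge2 .\tag{23}
$$

The constant $C$ depends only on $x$. As $L$ and $\mu$ grow, in any order, the slab becomes a perfect polarizer along $\mathbf k\times\mathbf B$.

## V. COHERENT BACKSCATTERING

By reciprocity, the most-crossed diagrams follow from Eq. (5) with $\boldsymbol\tau'=\boldsymbol\tau(-\mathbf B)$ [1]. We consider Faraday scatterers at $\mathbf q=0$ and work, like Ref. [1], in the invariant subspace

$$
\mathbf F=f_0\mathbf{BB}+f_1(\mathbf I-\mathbf{BB})+if_2\boldsymbol\Phi,\qquad g\equiv f_0-f_1 .
$$

We write $1-\lambda$ for an eigenvalue of largest modulus in this subspace. Then $\lambda$ is the dephasing per scattering event.

### A. Most-Crossed Diagrams

Let $\mathbf W$ be the $r$-integral in Eq. (5), and let $j=(W_{21}-W_{12})/2$. The components of $\mathcal Q\mathbf F=\frac32\langle\mathbf W\rangle$ are

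$$
f_0'=\tfrac32\langle SW_{11}\rangle,\qquad f_1'=\tfrac34\langle u^2W_{11}+W_{22}\rangle,\qquad f_2'=\tfrac32\langle uj\rangle .\tag{24}
$$

Appendix B shows that

$$
\begin{aligned}
j&=\frac uR\Big\{2(2+p)(\mu f_1+f_2)-\frac p\mu\big[N(2+p)-x^2(2+3p)\big]g\Big\},\\
W_{11}&=f_1+Sg-\mu uj,\\
(1+p)W_{22}&=(1-p)f_1-2pf_2/\mu-pu^2g-\mu uj .
\end{aligned}\tag{25}
$$

For every field and phase shift, $1-\lambda$ is thus an eigenvalue of a $3\times3$ matrix of elementary integrals.

On resonance, in the coordinates $\big(f_0,\,(f_1-\mu f_2)/N,\,(\mu f_1+f_2)/N\big)$, this matrix is

$$
\begin{pmatrix}1-\chi&\chi&0\\ \chi/2&1/N-\chi/2&-\mu/N\\0&\mu/N&(1-\mu^2)/2N\end{pmatrix},\qquad
\chi=\Big\langle\frac{3u^2S}{2+\mu^2S}\Big\rangle=\frac1{\mu^2}-\frac{6(w^2h-1)}{\mu^4},\tag{26}
$$

where $w^2=1+2/\mu^2$ and $h=w^{-1}\mathrm{artanh}\,w^{-1}$.

### B. Dephasing

**Weak fields.** At $\mu=0$ the eigenvalues are $1$, $7/10$ and $1/2$, and $\mathrm{Tr}\,\mathbf F$ is conserved. To first order the leading eigenvector has $f_0=f_1=1$ and $j=u(\mu+f_2)$. The condition $f_2'=f_2$ gives $f_2=\mu$. The trace then decreases by $6\langle\mu^2u^2+p\rangle$, so

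$$
\lambda\simeq\tfrac23\mu^2(1+2s^2).\tag{27}
$$

This confirms Eq. (68) of Ref. [1].

**Low frequencies.** Let $x\to\infty$ at fixed $\mu$. Then $p\to0$, $x^2p\to\mu^2S$, and

$$
j=\frac{u\,(\mu f_1+f_2+\mu Sg/2)}{1+\mu^2u^2}.
$$

If next $\mu\to\infty$, then $W_{11}\to Sg/2$ and $W_{22}\to-Sg/2$. Equation (24) becomes $(f_0',f_1',f_2')=(\frac25g,-\frac15g,0)$, whose nonzero eigenvalue is $3/5$. The dephasing saturates at

$$
\lambda=\tfrac25 .\tag{28}
$$

**Strong fields.** Now let $\mu\to\infty$ at fixed $x$. Then $R=N(2+p)^2[1+O(\mu^{-2})]$, uniformly in $u$. For the three unit vectors $(f_0,f_1,f_2)$, Eq. (25) gives, in order,

$$
W_{11}=1-\frac{2u^2[N(2+p)-x^2p]}{R},\qquad\frac{2u^2(2+p-x^2p)}{R},\qquad-\frac{2\mu u^2(2+p)}{R}.
$$

These tend boundedly to $1$, $0$, $0$. The corresponding $W_{22}$ tend boundedly to $-u^2$, $-S$, $0$, and $\langle uj\rangle\to0$. The matrix (24) therefore tends to $\mathrm{diag}(1,-\frac12,0)$, and its leading eigenvector tends to $(1,0,0)$.

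Since $\mu^2S/(2+p)\to\ell$ boundedly, the first row of the matrix is

$$
\big(1-\ell/\mu^2+o(\mu^{-2}),\ \ O(\mu^{-4}),\ \ O(\mu^{-3})\big).
$$

The first component of the eigenvalue equation now gives

$$
\lambda\simeq\frac{1}{\mu^2\sin^2\alpha}.\tag{29}
$$

At every nonzero phase shift, the dephasing first rises as $B^2$ and finally falls as $B^{-2}$. The reason is that a strong field leaves only the dipole along $\mathbf B$, which scatters reciprocally. No ground-state degeneracy is involved, in contrast to Ref. [6]. The mean free paths change at the same time, so Eq. (29) does not by itself imply that the enhancement factor returns to two.

## VI. FIELD CORRELATION

The correlation between the fields with and without $\mathbf B$ corresponds to $\boldsymbol\tau'=\boldsymbol\tau(B=0)$. Equation (24) still applies. With $a=1+ix$, Appendix B gives

$$
\mathbf W=2\begin{pmatrix}2&\mu u\\-\mu u&2+p\bar a\end{pmatrix}^{-1}\begin{pmatrix}f_1+Sg&-uf_2\\u(f_2-\mu Sg/a)&f_1-\mu Sf_2/a\end{pmatrix}.\tag{30}
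$$

This determines the complex dephasing $\lambda^{\rm s}$ at all fields.

For small $\mu$ the leading eigenvector has $f_2=\mu/2$, and $\lambda^{\rm s}\simeq\frac16\mu^2(1+2/a)$. This agrees with Eq. (85) of Ref. [1].

For $\mu\to\infty$ we may put $\boldsymbol\tau=\tau_0\mathbf{BB}$ in Eq. (5), because the zero-field wave keeps the $r$-integral uniformly convergent. Only $f_0$ then contributes, with $W_{11}=2Sf_0/(a+\bar aS)$. Hence

$$
\lambda^{\rm s}\to1-3\Big\langle\frac{S^2}{a+\bar aS}\Big\rangle .\tag{31}
$$

On resonance this limit is $2-(3/\sqrt2)\ln(1+\sqrt2)\approx0.13$.

## VII. CONCLUSIONS

The restriction $\mu\ll1$ can be removed from the transport theory of magneto-optical point scatterers. The diffusion tensor is given by Eqs. (9) and (11) in general, and by Eq. (15) for Faraday scatterers. It saturates when the field only rotates the polarization between collisions. It grows as $B^2$ when the field splits the resonance of the scatterers. In weak fields it changes only at order $(\mu\sin\alpha)^2$.

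Equation (19) ties this tensor to the transmission of a slab of any thickness, with explicit bounds on the boundary correction. In strong fields the transmitted light becomes fully polarized, and the dephasing per collision in the most-crossed diagrams tends to zero. Cold atoms with a $J=0\to1$ transition are natural candidates for a test, since a Zeeman shift of many linewidths suffices.

We have not treated particles of finite size, corrections in the density, or the line shape of the cone and the diffusion tensor that enters it.

## APPENDIX A: THE COLLISION OPERATOR

The relations $\mathcal C\boldsymbol\Delta=\mathcal C^\dagger\boldsymbol\Delta=0$ follow from Eq. (2) and $\langle\boldsymbol\Delta\rangle=\frac23\mathbf I$.

Put $\mathbf f=\boldsymbol\Delta_{\mathbf k}\boldsymbol\tau\boldsymbol\Delta_{\mathbf k'}$. For hermitean $\mathbf W$,

$$
\begin{aligned}
(\mathbf W,\mathcal C\mathbf W)&=\tfrac12\langle\mathrm{Tr}\,\mathbf W^2\boldsymbol\tau\boldsymbol\tau^*\rangle-\tfrac34\mathrm{Tr}\,\langle\mathbf W\rangle\boldsymbol\tau\langle\mathbf W\rangle\boldsymbol\tau^*\\
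&=\tfrac38\big\langle\|\mathbf W_{\mathbf k}\mathbf f-\mathbf f\,\mathbf W_{\mathbf k'}\|^2\big\rangle_{\mathbf k,\mathbf k'} .
\end{aligned}
$$

The second equality is checked by expanding the Hilbert-Schmidt norm and using Eq. (2).

If this expression vanishes, then $\mathbf W_{\mathbf k}\boldsymbol\tau\boldsymbol\Delta_{\mathbf k'}=\boldsymbol\Delta_{\mathbf k}\boldsymbol\tau\mathbf W_{\mathbf k'}$. Averaging over $\mathbf k'$ gives $\mathbf W\boldsymbol\tau=\boldsymbol\Delta\boldsymbol\tau\mathbf F$, with $\mathbf F=\frac32\langle\mathbf W\rangle$. Averaging again gives $\mathbf F\boldsymbol\tau=\boldsymbol\tau\mathbf F$, so $\mathbf W=\boldsymbol\Delta\mathbf F$. Since $\mathbf W\mathbf k=0$, every $\mathbf k$ is an eigenvector of $\mathbf F$. Hence $\mathbf F\propto\mathbf I$, which completes Eq. (7).

In a slab, propagation and scattering both preserve positive matrices, and $\boldsymbol\Delta$ is a solution. For incoming data between $0$ and $c\boldsymbol\Delta$, the multiple-scattering series therefore has positive terms and partial sums below $c\boldsymbol\Delta$. It converges to a solution with the same bounds.

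For uniqueness, take a bounded solution with no incoming light and integrate $\partial_z(\mathbf W,\nu\mathbf W)=-2(\mathbf W,\mathcal C\mathbf W)$ across the slab. The left side is non-negative and the right side non-positive, so both vanish. Then $\mathcal C\mathbf W=0$, so $\partial_z\mathbf W=0$ and $\mathbf W=0$. It also follows that ordered incoming data give ordered solutions.

## APPENDIX B: ALGEBRA FOR FARADAY SCATTERERS

Let $\mathbf M=\boldsymbol\tau_\perp^{-1}$ on the transverse plane, and let $a=1+ix$. Block inversion of Eq. (1) gives

$$
i\mathbf M=\begin{pmatrix}a&\mu u\\-\mu u&a+p\bar a\end{pmatrix},\qquad
\boldsymbol\Pi\equiv\mathbf M\boldsymbol\Delta\boldsymbol\tau=\boldsymbol\Delta+\frac{\mu\sqrt S}{a}\,\mathbf e_2\mathbf k .
$$

*Ladder diagrams.* Equation (11) can be written as

$$
\Lambda=\frac{\gamma_0(\gamma_0^2+\boldsymbol\rho^2)}{\gamma_0^2(\gamma_0^2+\boldsymbol\rho^2-\boldsymbol\gamma^2)-(\boldsymbol\rho\cdot\boldsymbol\gamma)^2}.
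$$

Let $m_1=\mathrm{Tr}\,\mathbf M$ and $m_2=\det\mathbf M$. For $2\times2$ matrices,

$$
\mathrm{Tr}\,\boldsymbol\tau_\perp=\frac{m_1}{m_2},\qquad\det\boldsymbol\tau_\perp=\frac1{m_2},\qquad\mathrm{Tr}\,\boldsymbol\tau_\perp\boldsymbol\tau_\perp^*=\frac{\mathrm{Tr}\,\mathbf{MM}^*}{|m_2|^2}.
$$

Comparison with Eq. (4) shows that $\gamma_0=E/2|m_2|^2$, that $\gamma_0^2+\boldsymbol\rho^2=H/2|m_2|^2$, and that the denominator is $R/4|m_2|^4$, where

$$
E=\mathrm{Im}(m_1\bar m_2),\qquad H=\tfrac12\mathrm{Tr}\,\mathbf{MM}^*-\mathrm{Re}\,m_2,\qquad R=-E\,\mathrm{Im}\,m_1-(\mathrm{Im}\,m_2)^2 .
$$

Using $\mu^2u^2=\mu^2-\ell p$, we find

$$
\begin{gathered}
m_1=x(2-p)-i(2+p),\qquad m_2=x^2-N-2ix,\\
\mathrm{Tr}\,\mathbf{MM}^*=2\ell+2\mu^2-4x^2p+\ell p^2 .
\end{gathered}
$$

This gives Eq. (14). The identity $2(1+p)H=R-\mu^2u^2p^2$ gives the second form of Eq. (13).

*Unequal fields.* At $\mathbf q=0$ the $r$-integral in Eq. (5) is the unique solution of

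$$
-\tfrac i2(\boldsymbol\tau_\perp\mathbf W-\mathbf W\boldsymbol\tau_\perp'^*)=\boldsymbol\Delta\boldsymbol\tau\mathbf F\boldsymbol\tau'^*\boldsymbol\Delta .
$$

Multiplying by $\mathbf M$ on the left and by $\mathbf M'^*$ on the right gives

$$
(i\mathbf M)\mathbf W+\mathbf W(i\mathbf M')^*=2\,\boldsymbol\Pi\mathbf F\boldsymbol\Pi'^* .
$$

For $\mu'=0$ this is Eq. (30). For $\mu'=-\mu$ its diagonal entries are the last two lines of Eq. (25), and its off-diagonal entries are

$$
\begin{aligned}
(2+p\bar a)W_{21}&=u\,(\mu\,\mathrm{Tr}\,\mathbf W+2f_2-2\mu Sg/a),\\
(2+pa)W_{12}&=-u\,(\mu\,\mathrm{Tr}\,\mathbf W+2f_2-2\mu Sg/\bar a).
\end{aligned}
$$

We form $j$ and eliminate $\mathrm{Tr}\,\mathbf W$ with the diagonal entries. The coefficient of $j$ is then $(1+p)|2+pa|^2+\mu^2u^2(2+p)^2=R$, and the first line of Eq. (25) results.

## APPENDIX C: POLARIZATION IN STRONG FIELDS

All constants below depend only on $x$. Comparison with an exact solution of the form (8), whose incoming data are larger, gives

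$$
0\le\mathbf W\le\frac{(L-z+\ell_{\max})\boldsymbol\Delta+\nu\mathbf Y}{L+\ell_{\max}} .
$$

Equation (19) gives $T\ge2D_{zz}/(L+\ell_{\max})$. In the layer $L-d\le z\le L$ we therefore have $\|\mathbf W\|\le3\ell_{\max}T/2D_{zz}$. By Eq. (17) this is $O(T)$.

Since $\boldsymbol\tau=\tau_0\mathbf{BB}+O(1/\mu)$, Eq. (6) implies in this layer

$$
\nu\,\partial_zW_{11}=-s^2S\big(W_{11}-\tfrac32\langle SW_{11}\rangle\big)+O(T/\mu).
$$

Averaging shows that $J_1=\langle\nu W_{11}\rangle$ varies by $O(Td/\mu)$ across the layer.

Next multiply by $\nu/(S+1/d)$ and average. The gain term vanishes by parity, and $\langle1/(S+1/d)\rangle=O(\ln d)$. Hence

$$
\partial_z\Big\langle\frac{\nu^2W_{11}}{S+1/d}\Big\rangle=-s^2J_1(L)+O\Big(\frac{T\ln d}{d}+\frac{Td}{\mu}\Big).
$$

The average on the left is $O(T\ln d)$. Integrating over the layer and using $d^2\le\mu$ gives $J_1(L)=O(T\ln d/d)$. Since $[\Theta_{11}\mathbf e_1\mathbf e_1]=2J_1(L)$, this is Eq. (23).
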